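\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Ak}{\widehat{A}_{(k)}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\head}[1]{\bigskip\bigskip{\bf #1}\par\nopagebreak\bigskip}
\title{Local torus actions and ${\bf Z}/k$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend the vanishing theorem of Atiyah-Hirzebruch and Zhang from global circle actions to local torus actions on spin $\Z/k$-manifolds. As one application, Zhang's theorem holds in dimension $4m$ whenever the $k$ boundary actions preserve a common metric; they need not coincide. As another, pure local torus actions of rank $r$ force the mod $k$ index to vanish if and only if no prime divisor $p$ of $k$ satisfies $(p-1)\mid r$.
\end{abstract}

\noindent\underline{R\'esum\'e fran\c{c}ais} Nous \'etendons le th\'eor\`eme d'annulation d'Atiyah-Hirzebruch et de Zhang aux actions locales de tores. Pour les actions pures de rang donn\'e, nous d\'eterminons toutes les valeurs de l'indice modulo $k$.

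\medskip
\noindent\underline{Titre fran\c{c}ais} Actions locales de tores et $\Z/k$-vari\'et\'es.

\head{\S 1. Local torus actions and the vanishing theorems}

By the theorem of Atiyah and Hirzebruch [AH], the $\widehat A$-genus obstructs nontrivial circle actions on closed connected spin manifolds. Zhang [Z] proved the corresponding result for $\Z/k$-manifolds, and Liu and Yu [LY] went on to treat Spin$^c$ structures and elliptic genera. In these works one circle acts on the whole manifold, and it acts in the same way on all $k$ pieces of the boundary. In this Note we weaken both assumptions.

Recall (cf.\ [F]) that a $\Z/k$-manifold is a compact manifold $X$ whose boundary is a disjoint union of $k$ pieces, identified with a closed manifold $Y$ by diffeomorphisms $\pi_1,\dots,\pi_k$. An object on $X$ is called a $\Z/k$ object if, on a collar of $\partial X$, it is of product type and is pulled back from $Y$. Throughout, $X$ has even dimension and carries a $\Z/k$ orientation and a $\Z/k$ spin structure. It need not be connected. Choose a $\Z/k$ metric, and let $\overline\eta(D_Y)$ be the reduced $\eta$-invariant of the Dirac operator of $Y$. The Atiyah-Patodi-Singer index [APS] of the Dirac operator $D$ of $X$ gives
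\[
\Ak(X)=\int_X\widehat A(TX,\nabla^{TX})-k\,\overline\eta(D_Y)\ \in\ \Z/k\Z . \tag{1.1}
\]
This is an invariant of $\Z/k$ spin bordism ([F], [FM]). We write $\Ak(X,E)$ when $D$ is twisted by a virtual $\Z/k$ bundle $E$. A closed manifold is a $\Z/k$-manifold for every $k$, so our results include statements on the usual $\widehat A$-genus.

\bigskip
\noindent{\bf Definition 1.1} A {\it local torus action} on $X$ is a finite open cover $\{U_\alpha\}$ with a smooth action of a torus $T_\alpha$ on each $U_\alpha$, such that $T_\alpha$ and $T_\beta$ preserve $U_\alpha\cap U_\beta$ and commute there. A function on $X$ is {\it invariant} if it is $T_\alpha$-invariant on every $U_\alpha$.

Let $\xi=(\xi_\alpha)$ be a family of smooth invariant functions $\xi_\alpha:X\to\ft_\alpha={\rm Lie}(T_\alpha)$ with ${\rm supp}\,\xi_\alpha\subset U_\alpha$. For $x\in X$, let $\xi(x)$ be the germ at $x$ of the sum of the vector fields generated by the elements $\xi_\alpha(x)$ with $x\in U_\alpha$. We call $\xi$ a {\it direction} if the germ $\xi(x)$ is nonzero for every $x$.

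\bigskip
Local torus actions are, up to effectiveness, the T-structures of Gromov (cf.\ [CG], [PP]). The germ $\xi(x)$ is allowed to vanish at the point $x$, so there may be fixed points.

\bigskip
\noindent{\bf Theorem 1.2} {\it If $X$ carries a $\Z/k$ local torus action with a $\Z/k$ direction, then $\Ak(X)=0$. If in addition $U_\alpha=X$ for some $\alpha$, then the $T_\alpha$-equivariant mod $k$ index of $D$ is zero.}

\bigskip
The theorems of [AH] and [Z] are the case of one chart and a constant $\xi$. The direction cannot be omitted, even for closed manifolds: Paternain and Petean [PP] constructed a T-structure on the $K3$ surface, whose $\widehat A$-genus is $2$.

Our first application concerns global actions which are not $\Z/k$ actions.

\bigskip
\noindent{\bf Theorem 1.3} {\it Let $X$ be connected, with a nontrivial smooth circle action. Assume that the $k$ circle actions induced on $Y$ by $\pi_1,\dots,\pi_k$ preserve a common Riemannian metric. Then $\Ak(X)=0$, except possibly when $k$ is even and $\dim X\equiv2$ mod $8$.}

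\bigskip
In Remark 3.1 we show that the exception occurs, and that the common metric cannot be dispensed with.

The second application assumes no direction. A local torus action is {\it pure of rank $r$} if every $T_\alpha$ is $T^r$, acting with finite kernel on each component of $U_\alpha$, and if on each component of $U_\alpha\cap U_\beta$ the two actions differ by an automorphism of $T^r$. For $r\geq1$ put
\[
d_r=\prod_{p\ {\rm prime},\ (p-1)\mid r}p .
\]
Thus $d_r=2$ for odd $r$, while for even $r$ it is the denominator of the Bernoulli number $B_r$.

\bigskip
\noindent{\bf Theorem 1.4} {\it The values of $\Ak$ on spin $\Z/k$-manifolds with a pure $\Z/k$ local torus action of rank $r$ are exactly the elements of $\Z/k\Z$ annihilated by a power of $d_r$. In particular, $\Ak$ vanishes on all these manifolds if and only if $k$ is prime to $d_r$.}

\bigskip
For closed $X$ this gives $\widehat A(X)=0$. That consequence is close to Lott's work [L] on the $\widehat A$-genus and collapsing, and we claim no priority for it. The point of Theorem 1.4 is to determine the torsion.

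The proofs in [Z] and [LY] split the spinor fields into weight spaces and localize each weight at the fixed point set. A local action has no global weights. We therefore construct one deformation of $D$ which becomes invertible on all spinor fields at once. It is the sum of Witten's deformation [W] and of a deformation by Dirac operators along the orbits, of the kind used by Fujita, Furuta and Yoshida [FFY]. Their vanishing argument needs invertibility along the orbits, which fails at a fixed point; the estimate of Section 2 replaces it. Theorem 1.4 also uses Sullivan's idea [S] of studying the Euler class of a flat bundle with a lattice by means of torsion points.

\head{\S 2. A lower bound for deformed Dirac operators}

Let $U$ be a Riemannian spin manifold without boundary, not necessarily complete. We write $i=\sqrt{-1}$, and Clifford multiplication satisfies $c(v)^2=-|v|^2$. For $A\in{\rm End}(T_xU)$ and an orthonormal basis $(e_j)$, set
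\[
\kappa(A)=\sum_jc(e_j)c(Ae_j),\qquad |A|_1={\rm tr}\,(A^*A)^{1/2}.
\]
Taking for $(e_j)$ an eigenbasis of $A^*A$ shows that the operator norm of $\kappa(A)$ is at most $|A|_1$.

Let $K_1,\dots,K_N$ be commuting complete Killing fields on $U$ whose flows have period $\pi$. They act on spinor fields by the Lie derivatives
\[
{\cal L}_a=\nabla_{K_a}-\tfrac14\kappa(\nabla K_a), \tag{2.1}
\]
which generate an action of $\R^N/2\pi\Z^N$. Let $\phi_a$, $f_a$ be smooth real functions, invariant under all the flows, with
\[
0\leq\phi_a\leq1,\qquad |f_a|\leq\tfrac12\phi_a^4. \tag{2.2}
\]
For $t\geq0$ define
\[
D_t=D+t\sum_ac(K_a)\bigl(\phi_a^4{\cal L}_a+if_a\bigr). \tag{2.3}
\]
This operator is formally self-adjoint and commutes with the ${\cal L}_a$. It is elliptic, since its symbol at $\zeta$ is $ic(\zeta+t\sum_a\phi_a^4\langle\zeta,K_a\rangle K_a)$.

\bigskip
\noindent{\bf Theorem 2.1} {\it Let $\Sigma\subset U$ be compact and invariant. Assume that for every $x\in\Sigma$ the Killing field $\sum_af_a(x)K_a$ has nonzero germ at $x$. Then there are $c_0,t_0>0$ such that
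\[
\|D_ts\|^2\geq c_0t\,\|s\|^2 \tag{2.4}
\]
for all $t\geq t_0$ and all smooth spinor fields $s$ supported in $\Sigma$.}

\bigskip
{\it Proof.} By Fourier decomposition we may assume that ${\cal L}_as=i\lambda_as$ with $\lambda\in\Z^N$, provided that we find constants independent of $\lambda$. Put
\[
h_a=\phi_a^4\lambda_a+f_a,\qquad H_\lambda=\sum_ah_aK_a,\qquad w_\lambda=\sum_a\phi_a^4\lambda_a^2 .
\]
Then $D_ts=Ds+itc(H_\lambda)s$, and $\nabla H_\lambda=A_\lambda+C_\lambda$, where
\[
A_\lambda=\sum_ah_a\nabla K_a,\qquad C_\lambda=\sum_adh_a\otimes K_a .
\]

{\it Step 1. Reduction to a pointwise inequality.} For any vector field $H$ one has $Dc(H)+c(H)D=\kappa(\nabla H)-2\nabla_H$. Hence, by (2.1),
\[
i\bigl(Dc(H_\lambda)+c(H_\lambda)D\bigr)s=i\kappa\bigl(\tfrac12A_\lambda+C_\lambda\bigr)s+2\sum_ah_a\lambda_as .
\]
Since $|\lambda_a|\leq\lambda_a^2$, (2.2) gives $2\sum_ah_a\lambda_a\geq w_\lambda$. The Lichnerowicz formula now yields
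\[
\|D_ts\|^2\geq\|\nabla s\|^2+\int_U\Bigl(t^2|H_\lambda|^2+t\bigl(w_\lambda-\tfrac12|A_\lambda|_1-|C_\lambda|_1\bigr)-c_1\Bigr)|s|^2, \tag{2.5}
\]
where $c_1$ depends only on the scalar curvature on $\Sigma$. For a real vector field $Z$, expanding $\|\nabla s+tZ^\flat\otimes s\|^2\geq0$ and integrating by parts gives
\[
\|\nabla s\|^2\geq\int_U\bigl(t\,{\rm div}Z-t^2|Z|^2\bigr)|s|^2 . \tag{2.6}
\]
Let $Q$ be a smooth section of ${\rm End}(TU)$ of operator norm at most $\rho<1$ on $\Sigma$, and let $M\geq0$. Set
\[
F_\lambda={\rm div}(QH_\lambda)+M|H_\lambda|-\tfrac12|A_\lambda|_1-|C_\lambda|_1 .
\]
We insert (2.6) with $Z=QH_\lambda$ into (2.5), and use
$(1-\rho^2)t^2|H_\lambda|^2\geq tM|H_\lambda|-M^2/(4(1-\rho^2))$. The result is
\[
\|D_ts\|^2\geq t\int_U(F_\lambda+w_\lambda)|s|^2-\Bigl(c_1+\frac{M^2}{4(1-\rho^2)}\Bigr)\|s\|^2 . \tag{2.7}
\]

{\it Step 2. For each $\mu\in\Z^N$ there are $Q$ and $M$ with $F_\mu+w_\mu>0$ on $\Sigma$.} Take $\lambda=\mu$, and let $x\in\Sigma$ be a zero of $H_\mu$. Write $A$, $C$ for $A_\mu(x)$, $C_\mu(x)$. The Killing field $K=\sum_ah_a(x)K_a$ vanishes at $x$, and $A=(\nabla K)(x)$. If a vector field $Z$ commutes with $K$, then $AZ=\nabla_ZK=\nabla_KZ=0$ at $x$. This applies to the $K_a$ and to the gradients of the $h_a$. Thus $C$ takes values in $\ker A$ and vanishes on $(\ker A)^\perp$, while the skew-symmetric map $A$ preserves $(\ker A)^\perp$. Therefore $|A+C|_1=|A|_1+|C|_1$, and
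\[
|\nabla H_\mu(x)|_1-\tfrac12|A|_1-|C|_1+w_\mu(x)=\tfrac12|A|_1+w_\mu(x). \tag{2.8}
\]
This number is positive. Indeed, if $w_\mu(x)=0$, then $h_a(x)=f_a(x)$ for all $a$. In that case $K$ has nonzero germ at its zero $x$, and so $A\neq0$.

By polar decomposition, $|\nabla H_\mu(x)|_1$ is the supremum of ${\rm tr}(Q\nabla H_\mu(x))$ over all $Q$ of norm less than $1$. Hence near $x$ there is a smooth $Q$ of norm less than $1$ with
\[
{\rm tr}(Q\nabla H_\mu)-\tfrac12|A_\mu|_1-|C_\mu|_1+w_\mu>0 . \tag{2.9}
\]
Both conditions on $Q$ are convex. A partition of unity gives a global $Q$ of norm less than $1$ which satisfies (2.9) at every zero of $H_\mu$ in $\Sigma$. At these zeros ${\rm div}(QH_\mu)={\rm tr}(Q\nabla H_\mu)$. So $F_\mu+w_\mu>0$ near them even for $M=0$, and a large $M$ gives positivity on the rest of $\Sigma$.

{\it Step 3. Uniformity in $\lambda$.} Let $\Z\cup\{\infty\}$ be the one-point compactification of $\Z$, and let $\nu\in(\Z\cup\{\infty\})^N$. Put $J=\{a:\nu_a=\infty\}$. Define $\mu\in\Z^N$ by $\mu_a=0$ for $a\in J$ and $\mu_a=\nu_a$ otherwise. By Step 2, choose $Q$, $M$ and $\varepsilon>0$ with $F_\mu+w_\mu\geq2\varepsilon$ on $\Sigma$.

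Let $\lambda\in\Z^N$ satisfy $\lambda_a=\nu_a$ for $a\notin J$ and $|\lambda_a|\geq R\geq1$ for $a\in J$. The function $F_\lambda$ depends on the $1$-jets of the $h_a$ in a Lipschitz manner, uniformly on $\Sigma$. For $a\in J$ we also have
\[
\phi_a^3|\lambda_a|=(\phi_a^4\lambda_a^2)^{3/4}|\lambda_a|^{-1/2}\leq R^{-1/2}(1+\phi_a^4\lambda_a^2).
\]
Hence there is $c_2$, independent of $\lambda$ and $R$, such that on $\Sigma$
\[
|F_\lambda-F_\mu|\leq c_2\sum_{a\in J}\phi_a^3|\lambda_a|\leq c_2R^{-1/2}(N+w_\lambda-w_\mu).
\]
As $w_\lambda\geq w_\mu$, it follows that $F_\lambda+w_\lambda\geq\varepsilon$ on $\Sigma$ when $R$ is large. Thus one triple $(Q,M,\varepsilon)$ serves for all $\lambda$ in a neighborhood of $\nu$. By compactness of $(\Z\cup\{\infty\})^N$, finitely many triples serve for all $\lambda$. Now (2.4) follows from (2.7). $\Box$

\head{\S 3. Proofs of Theorems 1.2 and 1.3}

{\it Proof of Theorem 1.2.} We first construct the data in (2.3). Choose Euclidean norms on the $\ft_\alpha$ and a small $\delta>0$. For $l=1,2,3$, let $\chi_{\alpha,l}:X\to[0,1]$ be a smooth function of $|\xi_\alpha|^2$ which is $0$ where $|\xi_\alpha|^2\leq(2l-1)\delta$ and $1$ where $|\xi_\alpha|^2\geq2l\delta$. These are invariant $\Z/k$ functions. Put $U'_\alpha=\{|\xi_\alpha|^2>2\delta\}$.

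Start with any $\Z/k$ metric $g$. For each $\alpha$ in turn, replace $g$ by
\[
\chi_{\alpha,1}\int_{T_\alpha}\gamma^*g\,d\gamma+(1-\chi_{\alpha,1})g .
\]
This makes $g$ invariant under $T_\alpha$ on $U'_\alpha$. It does not destroy $T_\beta$-invariance on $U'_\beta$, because the two tori preserve $U_\alpha\cap U'_\beta$ and commute there. We obtain a $\Z/k$ metric for which every $T_\alpha$ acts isometrically on $U'_\alpha$.

The germ $\xi(x)$ comes from the action of the torus $\prod_{x\in U_\alpha}T_\alpha$ near $x$. It is therefore nonzero if and only if its $1$-jet at $x$ is nonzero, and this jet depends continuously on $x$. As $\delta\to0$, the functions $\chi_{\alpha,3}^4\xi_\alpha$ tend uniformly to $\xi_\alpha$, with supports in ${\rm supp}\,\xi_\alpha$. Since $X$ is compact, they form a direction when $\delta$ is small.

In each $\ft_\alpha$ choose a basis of elements whose flows have period $\pi$. Let $(K_a)$ be the list of all the resulting vector fields. For the indices $a$ belonging to $\alpha$, define $\phi_a$ and $f_a$ by
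\[
\phi_a=\chi_{\alpha,3},\qquad \sum_af_aK_a=\varepsilon\chi_{\alpha,3}^4\,\xi_\alpha\quad{\rm in}\ \ft_\alpha .
\]
For small $\varepsilon>0$, (2.2) holds. Then (2.3) defines an odd elliptic $\Z/k$ operator $D_t$ on all of $X$. If $u$ is the inward collar coordinate, then near the boundary
\[
D_t=c(\partial_u)(\partial_u+B_t),
\]
where $B_t$ is self-adjoint and elliptic on $\partial X$, preserves chirality, and anticommutes with $c(\partial_u)$. Let $B_{t,+}$ be its restriction to positive spinors. It consists of $k$ copies of an operator on $Y$. Hence
\[
\mbox{every eigenvalue of $B_{t,+}$ has multiplicity divisible by $k$.} \tag{3.1}
\]

Attach the cylinder $(-\infty,0]\times\partial X$ to $X$, and extend all data to the resulting manifold $\widehat X$ by translation. For a set $I$ of indices $\alpha$, put
\[
\psi_I=\prod_{\alpha\in I}\sin\bigl(\tfrac\pi2\chi_{\alpha,2}\bigr)\prod_{\beta\notin I}\cos\bigl(\tfrac\pi2\chi_{\beta,2}\bigr).
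\]
Then $\sum_I\psi_I^2=1$ and $\psi_\emptyset=0$. The support of $\psi_I$ lies in $U'_I=\bigcap_{\alpha\in I}U'_\alpha$ and does not meet the support of $\chi_{\beta,3}$ for $\beta\notin I$. Choose also compactly supported smooth functions $\omega_n$, $n\geq0$, with $\sum_n\omega_n^2=1$, which depend only on $u$ on the cylinder. We take $\omega_0=1$ on $X$, and the $\omega_n$ with $n\geq1$ to be translates of one another.

Theorem 2.1 applies on $U'_I$ to the support of $\psi=\psi_I\omega_n$. Up to translation there are finitely many such $\psi$, so the constants are uniform. Since $\psi$ is invariant, $[D_t,\psi]=c(d\psi)$ does not depend on $t$. For large $t$ and compactly supported $s$ on $\widehat X$ we get
\[
c_0t\|s\|^2\leq\sum_\psi\|D_t(\psi s)\|^2\leq2\|D_ts\|^2+2\Bigl(\sup\sum_\psi|d\psi|^2\Bigr)\|s\|^2 .
\]
Thus, if $t$ is large enough,
\[
\|D_ts\|\geq\|s\| . \tag{3.2}
\]
Cutting off by slowly varying functions of $u$, we see from (3.2) that $D_t$ has no $L^2$ kernel on $\widehat X$. On the cylinder $D_t^2=-\partial_u^2+B_t^2$, so (3.2) also shows that $B_t$ is invertible. By [APS, Proposition 3.11], the Atiyah-Patodi-Singer index of $D_{t,+}$ then equals its $L^2$ index, which is $0$.

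For $t\geq0$ and $b\in\R$, let ${\rm ind}(t,b)$ be the index of $D_{t,+}$ on $X$ with the following boundary condition: the components of $s|_{\partial X}$ with $B_{t,+}$-eigenvalue at least $b$ vanish. Where $b\notin{\rm Spec}(B_{t,+})$, these problems form a continuous Fredholm family, so ${\rm ind}(t,b)$ is locally constant there. For fixed $t$, a change of $b$ alters the index by the multiplicities of the eigenvalues crossed (compare [DZ, Theorem 1.2]). By (3.1), ${\rm ind}(t,b)$ mod $k$ is therefore constant. It equals $\Ak(X)$ at $(0,0)$, and $0$ at $(t,0)$ for large $t$.

If $U_\alpha=X$, we also average the metric over $T_\alpha$. Then the action of $T_\alpha$, or of a double cover, on spinor fields commutes with $D_t$. The argument applies to each of its weight spaces. $\Box$

\bigskip
{\it Proof of Theorem 1.3.} Let first $\dim X\equiv2$ mod $4$. Then the integral in (1.1) is zero and the spectrum of $D_Y$ is symmetric. With or without an action, the index is thus
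\[
-\frac k2\dim\ker D_Y . \tag{3.3}
\]
If $k$ is odd, $\dim\ker D_Y$ is even because (3.3) is an integer. If $\dim Y\equiv5$ mod $8$, it is even because the kernel has a quaternionic structure. In both cases $\Ak(X)=0$.

Let now $\dim X=4m$. Let $G$ be the identity component of the isometry group of the common metric on $Y$. A maximal torus $T$ of $G$ is a product of tori $T_{Y'}$, one for each component $Y'$ of $Y$. Composing $\pi_j$ with an element of $G$ does not change (1.1). So we may assume that the $j$-th circle action on $Y$ is generated by an element $H_j\in{\rm Lie}(T)$. Choose an equivariant collar $[0,3)\times\partial X$. Since $X$ is connected and the action is nontrivial, its generator $H$ vanishes on no open set. Hence every component $H_{j,Y'}\in{\rm Lie}(T_{Y'})$ is nonzero.

Let $U_0=X\setminus([0,1]\times\partial X)$ carry the given circle action, and let the collar $U_1$ carry the action of $T$. This is a $\Z/k$ local torus action. On the $j$-th copy of $Y'$, choose a smooth path $\gamma(u)$ in ${\rm Lie}(T_{Y'})\setminus\{0\}$ which equals $H_{j,Y'}$ for $u\geq1$ and $\pm H_{1,Y'}$ near $u=0$. This is possible for at least one of the two signs. Let $\beta$ be a smooth cut-off function of $u$ which is $0$ for $u\leq2$, and is $1$ for $u\geq5/2$ and outside the collar. Then $\xi_0=\beta H$ and $\xi_1=(1-\beta)\gamma$ form a direction, which is $\Z/k$ except for the signs.

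The functions $|\xi_\alpha|^2$ are $\Z/k$ functions. So the preceding proof applies once we check (3.1). On each copy of $Y'$, the operator $B_{t,+}$ is one of two operators, which differ by the substitution $f_a\mapsto-f_a$. In dimension $4m$ the spinor bundle has a parallel real or quaternionic structure which commutes with Clifford multiplication and preserves chirality. It commutes with $D$ and the ${\cal L}_a$, and it anticommutes with $i$. By (2.3) it intertwines the two operators. They therefore have the same eigenvalues with the same multiplicities, and (3.1) holds. $\Box$

\bigskip
\noindent{\it Remark 3.1} (a) Without the common metric, Theorem 1.3 fails for every $k\geq2$. Let $W$ be Milnor's $D^4$-bundle over $S^4$ with quaternionic clutching map $(z,v)\mapsto z^8vz^{-7}$ [M]. It has Euler number $\pm1$ and $p_1=\pm30$. As $56$ divides $8\cdot7$, its boundary is diffeomorphic to $S^7$ [EK]. The closed spin manifold $L=W\cup D^8$, suitably oriented, has
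\[
\widehat A(L)=\frac{p_1^2-4\,{\rm sign}(L)}{896}=\frac{900-4}{896}=1 .
\]
The circle acts on $W$ by simultaneous conjugation of $z$ and $v$ (cf.\ [D]), with infinitely many fixed points. Remove $k-1$ disjoint invariant open balls from the interior of $W$. The result $X$ is connected and has a nontrivial circle action. It is the complement of $k$ balls in $L$, hence a spin $\Z/k$-manifold with $\Ak(X)=\widehat A(L)=1$ mod $k$.

(b) The exception in Theorem 1.3 occurs for every even $k$ in every dimension $8m+2\geq10$. Let $L'$ be the interior connected sum of $k/2$ copies of $[0,1]\times L^m$, where $L^m$ is the $m$-fold product. Let $X=S^1\times L'$, with the nonbounding spin structure on $S^1$. Reflecting $S^1$ on half of the boundary components makes $X$ a spin $\Z/k$-manifold with $Y=S^1\times L^m$. The rotations of $S^1$ preserve a product metric on $Y$. Since $\dim\ker D_Y=\dim\ker D_{L^m}$ is odd, (3.3) gives $\Ak(X)=k/2$.

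\head{\S 4. Proof of Theorem 1.4}

We show that a suitable multiple of $X$ is bordant to a manifold with a direction. The tool is a version of Sullivan's argument [S] for framed bordism.

\bigskip
\noindent{\bf Lemma 4.1} {\it Let $V$ be a flat real vector bundle with holonomy in $GL_r(\Z)$ over a closed manifold $N$. Let $p$ be a prime with $(p-1)\nmid r$, and let $h_*$ be framed bordism localized at $p$. Then $h_*(V\setminus0)\to h_*(N)$ is onto.}

\bigskip
{\it Proof.} Let ${\cal T}$ be the quotient of $V$ by its lattice, with zero section $z:N\to{\cal T}$. Let $m\geq2$ be a primitive root mod $p$. Multiplication by $m$ on ${\cal T}$, denoted $[m]$, is a $p$-local homology equivalence on each fiber. It is therefore one on ${\cal T}$, and $[m]_*$ is bijective on $h_*({\cal T})$.

Let $\iota:N'\hookrightarrow{\cal T}$ be the set of nonzero $m$-torsion points. The projection $\varpi:N'\to N$ is a covering of degree $m^r-1$, which is prime to $p$. By the transfer, $\varpi_*$ is onto. From $[m]\iota=z\varpi=[m]z\varpi$ we get $\iota_*=z_*\varpi_*$. So the image of $z_*$ comes from ${\cal T}\setminus z(N)$. In other words, the map
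\[
h_*(N)\longrightarrow h_*({\cal T},{\cal T}\setminus z(N))\cong h_*(V,V\setminus0)
\]
is zero. The exact sequence of the pair $(V,V\setminus0)$ gives the lemma. $\Box$

\bigskip
{\it Proof of the restriction on the values.} Let $X$ carry a pure $\Z/k$ action of rank $r$, and let $p$ be a prime with $(p-1)\nmid r$. We must show that the order of $\Ak(X)$ is prime to $p$.

By purity, the orbits and their Haar measures do not depend on the chart. So smooth functions can be averaged over the orbits, and there is an invariant $\Z/k$ partition of unity $(\rho_\alpha)$ subordinate to $(U_\alpha)$. The automorphisms relating the actions form a locally constant cocycle in $GL_r(\Z)$, and hence a flat $\Z/k$ bundle $\ft$ of Lie algebras. The classifying map to $BGL_r(\Z)$ built from this cocycle and $(\rho_\alpha)$ is constant on orbits. Its image lies in a finite subcomplex. Up to homotopy, this subcomplex is a retract of a closed framed manifold $N$, namely the double of a regular neighborhood in a Euclidean space. Thus $\ft\cong q^*V$ as flat $\Z/k$ bundles, with $V\to N$ as in Lemma 4.1 and $q:X\to N$ a $\Z/k$ map which is constant on orbits. We may take $q$ smooth: embed $N$ in a Euclidean space, approximate $q$, average over orbits, and project back to $N$.

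Apply Lemma 4.1 to the class of the identity of $N$. We get a positive integer $d$ prime to $p$, a framed bordism $W$ from $d$ copies of $N$ to a manifold $W'$, and a map $g:W\to N$. The map $g$ is the identity on each copy of $N$, and $g^*V$ has a nowhere zero section over $W'$. After a homotopy fixing the copies of $N$, we may assume that $g$ and $g|_{W'}$ are smooth and transverse to $q$. Since $N$ and $W$ are framed, the fiber product $X\times_NW$ is a $\Z/k$ spin bordism from $d$ copies of $X$ to $X'=X\times_NW'$.

The local torus action on the first factor preserves $X'$. Over $U_\alpha\times_NW'$, a smooth nowhere zero section of $g^*V|_{W'}$ gives a nowhere zero function $\zeta_\alpha$ with values in $\ft_\alpha$. It is constant on orbits, because it is parallel along them. We claim that $\xi_\alpha=\rho_\alpha\zeta_\alpha$ is a direction on $X'$.

At $y\in U_\alpha\times_NW'$, the germ $\xi(y)$ is the restriction to $X'$ of the vector field $K$ on $U_\alpha\times W'$ generated by $\zeta_\alpha(y)\neq0$. Suppose that $\xi(y)=0$. Then $K(y)=0$, and the linearization $A$ of $K$ at $y$ vanishes on $T_yX'$. As the flow of $K$ preserves the map $q\times g$, the image of $A$ lies in $\ker d(q\times g)\subset T_yX'$. Hence $A^2=0$. But $A$ is skew-symmetric for an invariant metric, so $A=0$. Then $K$ vanishes on a component of $U_\alpha\times W'$, although the action there has finite kernel. This proves the claim.

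Theorem 1.2 now gives $d\,\Ak(X)=\Ak(X')=0$. $\Box$

\bigskip
It remains to realize the values. Fix a prime $p$ with $r=l(p-1)$. Let $G=(\Z/p)^l$ act factorwise, by multiplication by roots of unity, on the lattice $\Lambda=\Z[e^{2\pi i/p}]^l$ of rank $r$. Give $V=\Lambda\otimes\R$ an invariant inner product. Let $P$ be the Thom space of $EG\times_GV$. Let $\theta\in\widetilde K^0(P)$ be the restriction to $V$ of the $K$-theory Thom class $\tau$ of $V\otimes\C$.

\bigskip
\noindent{\bf Lemma 4.2} {\it Let $M$ be an even-dimensional spin $\Z/k$-manifold and $f:M\to P$ a $\Z/k$ map. Then there is a spin $\Z/k$-manifold $X$ of the same dimension, with a pure $\Z/k$ action of rank $r$, such that $\Ak(X)=\pm\Ak(M,f^*\theta)$.}

\bigskip
{\it Proof.} Using a finite-dimensional approximation of $BG$, make $f$ transverse to the zero section, with preimage $B$. The normal bundle $V_B$ of the $\Z/k$-manifold $B$ is flat and Euclidean, with a lattice $\Lambda_B$. Let $X=V_B/\Lambda_B$. Translations along the fibers define a pure action of rank $r$. The bundle $TX$ is the pull-back of $TB\oplus V_B=TM|_B$, and we give it the induced spin structure.

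Locally, $X$ is the Riemannian product of $B$ and a flat torus. So $D$ is the sum of a horizontal and a vertical operator which anticommute. On the orthogonal complement of the fiberwise constant spinor fields, the square of the vertical operator has a positive lower bound. As after (3.2), this complement contributes nothing to the index. Hence $\Ak(X)$ is the mod $k$ index of the symbol $c(\zeta)$, $\zeta\in TB$, acting on $S(TM)|_B$.

By the index theorem of Freed and Melrose [FM], the mod $k$ index is unchanged by the direct image under $TB\hookrightarrow TM$. Use coordinates $(\zeta,v,w)\in TB\oplus V_B\oplus V_B$ near $TB$, where $v$ is the normal position and $w$ the normal covector. The direct image is the product of $c(\zeta)$ and $\tau(v+iw)$. The homotopy
\[
c(\zeta+sw)\cdot\tau\bigl(v+i(1-s)w\bigr),\qquad0\leq s\leq1,
\]
joins it to the symbol of the Dirac operator of $M$ twisted by $f^*\theta$. $\Box$

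\bigskip
{\it Proof that all the values occur.} Let first $k=p^a$. By [FM], $\Ak(M,f^*\theta)$ is the value at the class of $(M,f)$ of the pairing
\[
\langle\theta,\cdot\,\rangle:\widetilde K_*(P;\Z/k)\longrightarrow K_*({\rm pt};\Z/k). \tag{4.1}
\]
By the universal coefficient theorem, $\widetilde K^*(P;\Z/k)$ is the $\Z/k$-dual of $\widetilde K_*(P;\Z/k)$. By Atiyah's completion theorem [A] for the $p$-group $G$, we have $K^0(BG;\Z/k)=R(G)/k$ and $K^1(BG;\Z/k)=0$. Let $\ell_1,\dots,\ell_l$ be the standard characters of the factors of $G$, and put $x_b=1-\ell_b$.

If $p$ is odd, then $V$ underlies the complex representation $\bigoplus_b\bigoplus_{s=1}^{(p-1)/2}\ell_b^s$. The Thom isomorphism takes $\theta$ to a unit times $\prod_{b,s}(1-\ell_b^s)\in R(G)/k$. In the ring $R(G)/p={\bf F}_p[x_1,\dots,x_l]/(x_1^p,\dots,x_l^p)$ this is a unit times $\prod_bx_b^{(p-1)/2}$, which is nonzero. So $\theta$ has order $k$ in $\widetilde K^0(P;\Z/k)$, and (4.1) is onto. With coefficients of odd order, $K_0\cong KO_0\oplus KO_2$. Hence some class in $\widetilde{KO}_*(P;\Z/k)$ of degree $0$ or $2$ pairs with $\theta$ to a unit of $\Z/k$.

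If $p=2$, then $P$ is the $r$-fold smash power of $\R P^\infty$. The group $\widetilde K^*(P;\Z/k)$ is concentrated in even degrees, where it is free of rank one on $\theta=\pm x_1\cdots x_r$. So (4.1) is bijective. The class $\theta$ is the complexification of a real class, which defines a pairing
\[
\widetilde{KO}_*(P;\Z/k)\longrightarrow KO_*({\rm pt};\Z/k). \tag{4.2}
\]
By the Bott exact sequence relating $KO$ and $K$, multiplication by $\eta\in KO_1({\rm pt})$ is bijective on the homotopy groups of the cofiber of this pairing. Since $\eta^3=0$, these groups vanish, and (4.2) is bijective. In particular some class of degree $0$ pairs with $\theta$ to $1$.

Hopkins and Hovey [HH] proved that
\[
\Omega^{\rm Spin}_*(E)\otimes_{\Omega^{\rm Spin}_*}KO_*({\rm pt})\cong KO_*(E)
\]
for every spectrum $E$. We take for $E$ the smash product of $P$ with the mod $k$ Moore spectrum. As $\Omega_n^{\rm Spin}\to KO_n({\rm pt})$ is onto for $n\geq0$, each class in $\widetilde{KO}_*(P;\Z/k)$ is represented by a pair $(M,f)$ after its degree is raised by a multiple of $8$. Lemma 4.2 then gives an $X$ for which $\Ak(X)$ is a unit. Its dimension is divisible by $8$, because for odd $k$ the degree $2$ is excluded by (3.3).

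Finally, let $k$ be arbitrary. For each prime $p$ dividing both $k$ and $d_r$, let $p^a$ be the largest power of $p$ dividing $k$. Then $k/p^a$ disjoint copies of the $\Z/p^a$-manifold just found form a $\Z/k$-manifold, whose invariant generates the $p$-primary part of $\Z/k\Z$. Products with the manifold $L$ of Remark 3.1 bring these examples to a common dimension. Their disjoint unions realize every element annihilated by a power of $d_r$. This completes the proof of Theorem 1.4. $\Box$

\bigskip
\noindent{\it Remark 4.3} The example in Remark 3.1(a) has dimension $8$. We do not decide whether the common metric in Theorem 1.3 is needed in dimension $4$. Nor do we treat the more general F-structures of [CG], in which the tori act only on finite covers of the sets $U_\alpha$.

\bigskip\bigskip
\noindent{\bf References}

\begingroup
\parindent=0pt \parskip=8pt

[A] M. F. Atiyah, Characters and cohomology of finite groups. {\it Publ. Math. IHES} 9 (1961), 23-64.

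[AH] M. F. Atiyah and F. Hirzebruch, Spin-manifolds and group actions. {\it Essays on Topology and Related Topics}, Springer-Verlag (1970), 18-28.

[APS] M. F. Atiyah, V. K. Patodi and I. M. Singer, Spectral asymmetry and Riemannian geometry I. {\it Math. Proc. Cambridge Philos. Soc.} 77 (1975), 43-69.

[CG] J. Cheeger and M. Gromov, Collapsing Riemannian manifolds while keeping their curvature bounded I. {\it J. Differential Geom.} 23 (1986), 309-346.

[D] M. W. Davis, Some group actions on homotopy spheres of dimension seven and fifteen. {\it Amer. J. Math.} 104 (1982), 59-90.

[DZ] X. Dai and W. Zhang, Real embeddings and the Atiyah-Patodi-Singer index theorem for Dirac operators. {\it Asian J. Math.} 4 (2000), 775-794.

[EK] J. Eells and N. H. Kuiper, An invariant for certain smooth manifolds. {\it Ann. Mat. Pura Appl.} 60 (1962), 93-110.

[F] D. S. Freed, $\Z/k$-manifolds and families of Dirac operators. {\it Invent. Math.} 92 (1988), 243-254.

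[FFY] H. Fujita, M. Furuta and T. Yoshida, Torus fibrations and localization of index II. {\it Comm. Math. Phys.} 326 (2014), 585-633.

[FM] D. S. Freed and R. B. Melrose, A mod $k$ index theorem. {\it Invent. Math.} 107 (1992), 283-299.

[HH] M. J. Hopkins and M. A. Hovey, Spin cobordism determines real $K$-theory. {\it Math. Z.} 210 (1992), 181-196.

[L] J. Lott, $\widehat A$-genus and collapsing. {\it J. Geom. Anal.} 10 (2000), 529-543.

[LY] B. Liu and J. Yu, Rigidity and vanishing theorems on $\Z/k$ Spin$^c$ manifolds. {\it Trans. Amer. Math. Soc.} 367 (2015), 1381-1420.

[M] J. Milnor, On manifolds homeomorphic to the 7-sphere. {\it Ann. of Math.} 64 (1956), 399-405.

[PP] G. P. Paternain and J. Petean, Minimal entropy and collapsing with curvature bounded from below. {\it Invent. Math.} 151 (2003), 415-450.

[S] D. Sullivan, La classe d'Euler r\'eelle d'un fibr\'e vectoriel \`a groupe structural $SL_n(\Z)$ est nulle. {\it C. R. Acad. Sci. Paris S\'er. A} 281 (1975), 17-18.

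[W] E. Witten, Fermion quantum numbers in Kaluza-Klein theory. {\it Shelter Island II}, MIT Press (1985), 227-277.

[Z] W. Zhang, Circle actions and $\Z/k$-manifolds. {\it C. R. Math. Acad. Sci. Paris} 337 (2003), 57-60.

\endgroup
\end{document}
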